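\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CD}{\textnormal{\textsc{CountDistinct}}}
\newcommand{\Cnt}{\textnormal{\textsc{Count}}}
\newcommand{\Pat}{\mathsf{Pat}}
\newcommand{\Pref}{\mathsf{Pref}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\run}{\mathsf{run}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\def\dd{\mathinner{.\,.}}

\begin{document}
\title{Approximate Counting of Distinct Patterns in Internal\\ Dictionary Matching in Constant Time and Optimal Space}
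\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a text of length $n$ and let $\D$ be a dictionary of $d$ patterns, each specified as a fragment of $T$. A query $\CD(i,j)$ asks how many patterns of $\D$ occur in $T[i\dd j]$. Charalampopoulos et al.\ [CPM 2020] answer such queries $2$-approximately in $\Oh(\log^2 n/\log\log n)$ time using $\Oh((n+d)\log n)$ words. Chen et al.\ [ESA 2026] answer them exactly in $\Oh(\log n)$ time using $\Oh(n\log^2 n+d)$ words.

For every constant $\eps>0$, we answer the queries $(1+\eps)$-approximately in $\Oh(1)$ time using $\Oh(n)$ \emph{bits}, whatever the sizes of the dictionary and the alphabet. A Monte Carlo algorithm builds this data structure in $\Oh(n+d)$ time. We also determine the dependence on $\eps$. For all $n^{-2}\le\eps\le1$, constant query time is possible with $\Oh(n/\sqrt\eps)$ bits after $\Ot(n/\sqrt\eps+d)$-time\footnote{Factors polylogarithmic in $n$ are hidden by $\Ot(\cdot)$.} deterministic preprocessing, and $\Omega(n/\sqrt\eps)$ bits are necessary regardless of the query time.
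\end{abstract}

\section{Introduction}
In Internal Dictionary Matching, introduced by Charalampopoulos et al.~\cite{IDM}, both the patterns and the strings in which they are sought are fragments of a single text, which is known in advance. The problem extends Internal Pattern Matching~\cite{IPM} from one pattern to many. Deciding whether some pattern occurs in a fragment, listing the occurrences or the patterns, and counting the occurrences were all solved in~\cite{IDM} up to polylogarithmic factors. Counting the patterns that occur proved harder, and it is the subject of this paper.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{CountDistinct}\\
\textbf{Input:} A text $T$ of length $n$ and a set $\D$ of $d$ non-empty patterns, each specified by the endpoints of one of its occurrences in $T$.\\
\textbf{Query:} $\CD(i,j)$: Return the number of patterns of $\D$ with at least one occurrence in $T[i\dd j]$.
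\end{minipage}}\medskip

\noindent An answer is \emph{$\alpha$-approximate} if it is an integer between the true value and $\alpha$ times the true value.

\begin{example}\label{ex}
Let $T=\texttt{babaababb}$ and $\D=\{\texttt{ab},\texttt{aba},\texttt{bb}\}$. Then $\CD(3,5)=0$ and $\CD(5,9)=3$. The fragment $T[2\dd 8]$ contains three occurrences of $\texttt{ab}$, two of $\texttt{aba}$ and none of $\texttt{bb}$, so $\CD(2,8)=2$.
\end{example}

An $\Oh(\log n)$-approximation was given in~\cite{IDM}. The main result of Charalampopoulos et al.~\cite{CDP} is a $2$-approximation with $\Ot(n+d)$ space and $\Oh(\log^2n/\log\log n)$ query time. They also gave exact solutions with $\Ot(m)$ query time and $\Ot(\min(nd/m,n^2/m^2)+d)$ space. Chen et al.~\cite{BASS} later obtained exact answers in $\Oh(\log n)$ time and $\Ot(n+d)$ space.

If the letters of $T$ are distinct, the problem is two-dimensional dominance counting. Exact answers in $\Ot(n+d)$ space therefore need $\Omega(\log n/\log\log n)$ time~\cite{Pat}, and constant time in such space requires approximation. If all patterns are single letters, the problem is one-dimensional color counting. For that case, El-Zein, Munro and Nekrich~\cite{EMN} achieved approximate answers in $\Oh(1)$ time with $\Oh(n)$ bits.

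\subparagraph{Our results and a roadmap.}
Table~\ref{tab} lists our bounds. None of our data structures accesses $T$ or $\D$ at query time, and all query times are worst-case.

Sections~\ref{sec:prel} and~\ref{sec:tools} contain notation and tools. In Section~\ref{sec:const} we show that $\Oh(n)$ bits and $\Oh(1)$ time suffice for an arbitrary internal dictionary and any constant $\eps$, even though the dictionary may have $\Theta(n^2)$ patterns. The reason is that the set of fragments with at most $\theta$ patterns can be approximated by a staircase with $\Oh(n/\sqrt\theta)$ corners. This already improves the main theorem of~\cite{CDP} in approximation ratio, space, query time and preprocessing time. In Section~\ref{sec:linear} we reduce the preprocessing time to $\Oh(n+d)$. In Section~\ref{sec:tight} we use periodicity to prove that the optimal space, as a function of $n$ and $\eps$, is $\Theta(n/\sqrt\eps)$ bits, and that it is attained with constant query time. The range $\eps\ge n^{-2}$ is no restriction, since the answers are already exact for $\eps=n^{-2}$.

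\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
\textbf{Space in bits}&\textbf{Preprocessing time}&\textbf{Query time}&\textbf{Ratio}&\textbf{Reference}\\\hline
$\Oh((n+d)\log^2n)$&$\Oh(n\log^{1+\delta}n+d\log^{3/2}n)$&$\Oh(\frac{\log^2n}{\log\log n})$&$2$&\cite{CDP}\\
$\Oh(n\log^3n+d\log n)$&$\Oh(n\log^2n+d\sqrt{\log n})$&$\Oh(\log n)$&exact&\cite{BASS}\\\hline
$\Oh(n)$&$\Oh(n\log^{1+\delta}n+d)$&$\Oh(1)$&$1+\eps$, fixed $\eps$&Theorem~\ref{thm:const}\\
$\Oh(n)$&$\Oh(n+d)$, Monte Carlo&$\Oh(1)$&$1+\eps$, fixed $\eps$&Theorem~\ref{thm:linear}\\
$\Oh(n/\sqrt\eps)$&$\Ot(n/\sqrt\eps+d)$&$\Oh(1)$&$1+\eps$&Theorem~\ref{thm:upper}\\
$\Oh(n\sqrt d)$&$\Ot(n\sqrt d)$&$\Oh(1)$&exact&Corollary~\ref{cor:exact}\\
$\Omega(n/\sqrt\eps)$&any&any&$1+\eps$&Theorem~\ref{thm:lower}
\end{tabular}
\caption{Earlier and new bounds for $\CD$. The constant $\delta>0$ is arbitrary.}\label{tab}
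\end{table}

Two questions about preprocessing remain open. Our linear-time construction errs with inverse-polynomial probability, and we do not know a deterministic one. For non-constant $\eps$, our construction time carries polylogarithmic factors.

\section{Preliminaries}\label{sec:prel}
We use the word RAM with $\Theta(\log n)$-bit words and assume a linearly sortable alphabet. Logarithms are binary. The \emph{fragment} $T[i\dd j]$ is empty if $j<i$. A \emph{factor} of $T$ is a string that matches some fragment. For the upper bounds, we append copies of a new letter to make $n$ a sufficiently large power of two. The patterns are distinct factors, so $d<n^2$. We write $\Pat(U)$ for the set of patterns that occur in a string $U$.

The smallest period of $U$ is denoted by $\per(U)$, and $U$ is \emph{periodic} if $\per(U)\le|U|/2$. The prefix of $U$ of length $\per(U)$ is primitive, so its rotations are pairwise distinct. By the periodicity lemma~\cite{FW}, a string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. For a periodic fragment $U$, we denote by $\run(U)$ the longest fragment that contains $U$ and has period $\per(U)$.

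For integers $i\ge1$ and $j\le n$, let $f(i,j)=|\Pat(T[i\dd j])|$. We view $(i,j)$ as the \emph{cell} in \emph{column} $i$ and \emph{row} $j$. The function $f$ is non-increasing in $i$ and non-decreasing in $j$. A \emph{rectangle} is a product of two integer intervals.

A \emph{staircase} with \emph{corners} $(i_1,j_1),\ldots,(i_m,j_m)$, listed in increasing order of both coordinates, is the set $A=\bigcup_q[i_q,\infty)\times(-\infty,j_q]$. Its \emph{profile} is the function
\[J(u)=\max\{y:(u-y,y)\in A\}=\max_q\min(j_q,u-i_q).\]
We have $(i,j)\in A$ if and only if $j\le J(i+j)$. The increments $J(u+1)-J(u)$ belong to $\{0,1\}$ and form $\Oh(m)$ stretches of equal values.

\section{Algorithmic Tools}\label{sec:tools}
\subsection{Suffix Trees and Classes of Factors}
A factor $U$ is \emph{right-maximal} if, for each letter $a$, the string $Ua$ has fewer occurrences in $T$ than $U$. \emph{Left-maximal} factors are defined symmetrically, and the empty string is of both kinds. The right-maximal factors are the nodes of the suffix tree of $T$ in which all suffixes are explicit. They are closed under removing the first letter. The \emph{locus} of a fragment is the highest node that has the fragment as a prefix. The tree can be built in $\Oh(n)$ time~\cite{Farach}, and after $\Oh(n)$ further time any locus can be found in $\Oh(1)$ time~\cite{BKPR}.

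Extend a non-empty factor in both directions for as long as its number of occurrences does not drop. The factors that lead to the same string $Z$ form the \emph{class} of $Z$; see Blumer et al.~\cite{Blumer}. These are the non-empty factors of $Z$ that occur in $T$ as often as $Z$ does, and each of them occurs in $Z$ exactly once. Chen et al.\ arranged the classes on a grid as follows.

\begin{lemma}[{\cite[Section 3]{BASS}}]\label{lem:classes}
The class of $Z$ has the form $\{Z[x\dd y]:1\le x\le m_Z,\ b_x\le y\le|Z|\}$ for a non-decreasing sequence $b_1,\ldots,b_{m_Z}$. Call $1,\ldots,m_Z$ its columns and $b_1,\ldots,|Z|$ its rows. All classes together have $\Oh(n)$ columns and rows. The classes and their sequences can be computed in $\Oh(n)$ time, after which $Z$, $x$ and $y$ can be found for any non-empty fragment in $\Oh(1)$ time.
\end{lemma}

\subsection{Auxiliary Internal Queries}
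Let $\Cnt(i,j)$ be the total number of occurrences of patterns in $T[i\dd j]$.

\begin{lemma}[{\cite[Lemma 4.1]{CDP}}]\label{lem:step}
Let $\delta>0$ be a constant. After $\Oh(n\sqrt{\log n}+d)$-time preprocessing, each of $f(i\pm1,j)$ and $f(i,j\pm1)$ can be obtained from $f(i,j)$ in $\Oh(\log^\delta n)$ time.
\end{lemma}

\begin{lemma}[\cite{BASS}]\label{lem:exact}
After $\Ot(n+d)$-time preprocessing, $f(i,j)$ and $\Cnt(i,j)$ can be computed exactly in $\Oh(\log n)$ time.
\end{lemma}

\begin{lemma}[{\cite{IPM}; see also \cite[Section 3.4]{CDP}}]\label{lem:run}
After $\Ot(n)$-time preprocessing, one can decide in $\Ot(1)$ time whether a fragment $U$ is periodic and, if so, compute $\per(U)$ and $\run(U)$.
\end{lemma}

\subsection{Succinct Toolbox}
A bit string can be equipped in linear time with constant-time rank and select queries, at the cost of a constant factor in space~\cite{Clark}. A \emph{fusion tree} stores $\log^{\Oh(1)}n$ integers in linear space, is built in linear time, and finds predecessors in $\Oh(1)$ time~\cite{PT}. Range minimum queries take $\Oh(1)$ time after linear preprocessing~\cite{BF}. We also need a standard blocking argument; see~\cite{FGN} for binary matrices.

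\begin{lemma}\label{lem:matrix}
A matrix of known dimensions with $N\le n^{\Oh(1)}$ integer entries of $v=\Oh(\log n)$ bits each can be stored in $\Oh(Nv)$ bits so that two-dimensional prefix sums take $\Oh(1)$ time. The construction takes $\Ot(N)$ time. Queries use tables that are shared by all matrices and take $o(n)$ bits and time.
\end{lemma}
\begin{proof}
Let $b=\ceil{(v+\log N)/v}$ and $c=\ceil{\log 2b}$. Store the prefix sums in which one of the two indices is a positive multiple of $b$. These are at most $2N/b$ numbers of $\Oh(bv)$ bits. Inside each $b\times b$ block, store the local prefix sums in which one of the local indices is a positive multiple of $c$. In total, these are at most $2N/c$ numbers of $\Oh(v+c)$ bits.

Two applications of inclusion--exclusion reduce a query to a prefix sum inside a subblock of size at most $c\times c$. We store each subblock contiguously, in $c^2v=\Oh(bv)=\Oh(\log n)$ bits. The unwanted entries are cleared with a tabulated mask. The remaining ones are summed by $\Oh(1)$ table lookups, or directly if $v>\frac14\log n$.
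\end{proof}

\subsection{Positive and Negative Cells}
As is usual in color counting~\cite{GJS}, we link each occurrence of a pattern to the next one. A cell $(a,b)$ is \emph{positive} for $P\in\D$ if $T[a\dd b]=P$. It is \emph{negative} for $P$ if an occurrence of $P$ starts at $a$ and the next occurrence ends at $b$. In Example~\ref{ex}, the negative cells of $\texttt{ab}$ are $(2,6)$ and $(5,8)$.

The \emph{weight} $w(Q)$ of a set of cells $Q$ is the number of its positive cells minus the number of its negative cells, summed over all patterns. The \emph{mass} $\mu(Q)$ is the sum of these two numbers.

\begin{lemma}\label{lem:cells}
\emph{(a)} $f(i,j)=w([i,\infty)\times(-\infty,j])$. Consequently, for $i\le i'$ and $j'\le j$,
\begin{equation}\label{eq:mixed}
f(i,j)-f(i',j)-f(i,j')+f(i',j')=w([i,i')\times(j',j]).
\end{equation}
\emph{(b)} A cell is positive for at most one pattern and negative for at most one pattern. Hence $|w(Q)|\le|Q|$ and $\mu(Q)\le2|Q|$.\\
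\emph{(c)} A rectangle with $x$ positive cells of a pattern contains at most $x+1$ negative cells of that pattern.
\end{lemma}
\begin{proof}
(a) The occurrences of $P$ inside $T[i\dd j]$ are consecutive among all its occurrences. If there are $x\ge1$ of them, the quadrant contains $x$ positive and $x-1$ negative cells of $P$. Otherwise it contains no cell of $P$.

(b) The claim is clear for positive cells. Suppose that $(a,b)$ is negative for distinct patterns $P$ and $P'$. Both are proper prefixes and suffixes of $T[a\dd b]$, so we may assume that $P$ is a proper suffix of $P'$. Then an occurrence of $P$ ends at $a+|P'|-1$. It starts after $a$ and ends before $b$, a contradiction.

(c) Take the first and the last negative cell of $P$ in the rectangle, and let them link occurrences $r,r+1$ and $r',r'+1$ of $P$. The positive cells of occurrences $r+1,\ldots,r'$ lie between these two cells in both coordinates, so they belong to the rectangle.
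\end{proof}

\section{Answering CountDistinct Approximately with $\Oh(n)$ Bits}\label{sec:const}
Fix a constant $0<\eps\le1$ and a rational constant $\eta>0$ with $(1+\eta)^6\le1+\eps$. Let $\theta_t=\frac12(1+\eta)^t$. We only use the $\Oh(\log n)$ indices $t\ge0$ with $\theta_t=\Oh(n^2)$, and we tabulate the values $\floor{\theta_t}$.

A \emph{$t$-test} is a procedure that accepts a cell if $f(i,j)\le\theta_t$, rejects it if $f(i,j)>\theta_{t+1}$, and may do either in the remaining case. The construction in this section accesses the input only through such tests.

\subsection{Staircases with Few Corners}
Separating the levels of a counting function by staircases, or shallow cuttings, is a standard method in approximate range counting~\cite{Nek,CW}. There, the number of corners is bounded in terms of the number of points. We need a bound that does not depend on $d$.

\begin{lemma}\label{lem:stair}
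For each $t$, one can compute a staircase $A_t$ with $\Oh(n/\sqrt{\theta_t})$ corners such that
\[f(i,j)\le\theta_t\ \Longrightarrow\ (i,j)\in A_t\ \Longrightarrow\ f(i,j)\le\theta_{t+3}.\]
This takes $\Oh((t+1)n/\sqrt{\theta_t})$ operations, counting each $t$-test and $(t+2)$-test as one operation.
\end{lemma}
\begin{proof}
Set $i_1=1$ and $y_0=0$. Round $q=1,2,\ldots$ starts with $f(i_q,y_{q-1})\le\theta_{t+1}$ and has two steps.
\begin{enumerate}
\item Find $y_q>y_{q-1}$ such that the $(t+2)$-test accepts $(i_q,y_q-1)$ and rejects $(i_q,y_q)$, where row $n+1$ counts as rejected. Output the corner $(i_q,y_q-1)$. Stop if $y_q=n+1$.
\item Find $i_{q+1}>i_q$ such that the $t$-test rejects $(i_{q+1}-1,y_q)$ and accepts $(i_{q+1},y_q)$.
\end{enumerate}
The first search starts from an accepted cell. The second starts from a rejected cell, as $f(i_q,y_q)>\theta_{t+2}$, and the cell $(y_q+1,y_q)$ is accepted. In each search we double the distance until the outcome changes and then bisect between the last two probes. This finds a change of outcome, at some distance $x$, with $\Oh(\log 2x)$ tests, even if the outcomes are not monotone.

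Each corner is accepted by the $(t+2)$-test, so $f\le\theta_{t+3}$ on $A_t$. If $(i,j)\notin A_t$, then $i_q\le i<i_{q+1}$ and $j\ge y_q$ for some non-final round $q$. Hence $f(i,j)\ge f(i_{q+1}-1,y_q)>\theta_t$.

To count the rounds, let $\theta=\theta_{t+1}$ and $s=\ceil{\sqrt\theta}$. The sums $i_{q+1}+y_q\le2n+1$ increase with $q$. Group the non-final rounds by $\floor{(i_{q+1}+y_q)/s}$, which gives $\Oh(n/\sqrt\theta)$ groups. Let $q_0,\ldots,q_1$ be one group. For $q_0<q\le q_1$, Lemma~\ref{lem:cells}(a,b) gives
\[\eta\theta<f(i_q,y_q)-f(i_{q+1},y_q)\le f(i_q,y_{q_0})-f(i_{q+1},y_{q_0})+(i_{q+1}-i_q)(s-1).\]
The right-hand sides telescope, and thus
\[(q_1-q_0)\eta\theta\le f(i_{q_0+1},y_{q_0})+(s-1)^2\le2\theta.\]
A group therefore has at most $1+2/\eta$ rounds. The search distances sum to $\Oh(n)$, so the bound on the number of tests follows from the concavity of the logarithm.
\end{proof}

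\subsection{Locating a Query}
\begin{lemma}\label{lem:locate}
Let $\gamma>1$ be a constant. Consider $\Oh(\log n)$ staircases with corners in $[0,n+1]^2$, the $r$-th of which has $\Oh(n/\gamma^r)$ corners. In $\Oh(n)$ time one can build an $\Oh(n)$-bit data structure that counts the staircases containing a given cell of $[1,n]^2$ in $\Oh(1)$ time.
\end{lemma}
\begin{proof}
Let $K=\ceil{2\log_\gamma\log n}$. The staircases with $r\ge K$ have $\Oh(n/\log^2n)$ corners in total. Mark the columns of these corners in a bit string with rank support. The marks cut the columns into slabs, within which the top row of each such staircase is constant. For each slab, store these top rows in a fusion tree, together with cumulative counts. This takes $\Oh(n)$ bits and time, and handles all $r\ge K$.

For $r<K$, let $J_r$ be the profile of the $r$-th staircase. We must count the indices $r$ with $J_r(u)\ge j$, where $u=i+j$. Cut the range of $u$ into \emph{blocks} of length $B=\ceil{\sqrt{\log n}}$ and \emph{superblocks} of length $B^4$.

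Within a superblock, each $J_r$ attains an interval of at most $B^4$ rows. Contract every maximal interval of unattained rows to a single row, and let $\varphi$ be the resulting renumbering of the rows. Its values have $\Oh(\log\log n)$ bits. Moreover, $J_r(u)\ge j$ if and only if $\varphi(J_r(u))\ge\varphi(j)$, and $\varphi\circ J_r$ has the same increments as $J_r$. As $\varphi$ has $\Oh(K)$ linear pieces, a fusion tree evaluates it in $\Oh(1)$ time. These trees take $o(n)$ bits altogether.

The \emph{description} of a block lists, for each $r<K$, the first value of $\varphi\circ J_r$, the first increment, and the lengths of the stretches of equal increments. A length $x$ is written with a self-delimiting code of $\Oh(\log 2x)$ bits. Over all blocks, $J_r$ has $\Oh(n/\gamma^r+n/B)$ stretches of total length $\Oh(n)$. By concavity, it contributes $\Oh((r+1)n/\gamma^r+(n/B)\log\log n)$ bits. Summing over $r<K$, all descriptions take $\Oh(n)$ bits, and they can be written in $\Oh(n)$ time. They are addressed by one pointer per superblock and an $\Oh(\log\log n)$-bit offset per block.

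A single description has $\Oh(KB)=o(\log n)$ bits. Together with $\varphi(j)$ and the position of $u$ in its block, it determines the count. We read the count from a table of size $n^{o(1)}$.
\end{proof}

\subsection{Approximation Algorithm}
We compute $A_0,A_3,A_6,\ldots$, up to the first index $t$ with $\theta_t\ge n^2$, and apply Lemma~\ref{lem:locate} with $\gamma=(1+\eta)^{3/2}$. By Lemma~\ref{lem:stair}, these staircases are nested and the last one contains every query. Hence we can find the least $t\in\{0,3,\ldots\}$ with $(i,j)\in A_t$ in $\Oh(1)$ time. We return $\floor{\theta_{t+3}}$.

If $t=0$, both this value and $f(i,j)$ are zero, since $\theta_3<1$. Otherwise $\theta_{t-3}<f(i,j)\le\theta_{t+3}$, and the answer is $(1+\eta)^6$-approximate.

The tests can be implemented with Lemma~\ref{lem:step}. For each $t$, a sliding window finds, for all $i$, the largest $j$ with $f(i,j)\le\theta_t$, in $\Oh(n\log^\delta n)$ time. Afterwards a test takes $\Oh(1)$ time. Since $\sum_t(t+1)^{\Oh(1)}/\sqrt{\theta_t}=\Oh(1)$, we obtain the following.

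\begin{theorem}\label{thm:const}
For any constants $\eps,\delta>0$, there is a data structure of $\Oh(n)$ bits that answers $\CD$ queries $(1+\eps)$-approximately in $\Oh(1)$ time. It can be built deterministically in $\Oh(n\log^{1+\delta}n+d)$ time. Given $t$-tests that run in $(t+1)^{\Oh(1)}$ time, it can be built in $\Oh(n)$ time.
\end{theorem}

\section{Linear-Time Construction}\label{sec:linear}
We now provide such tests after $\Oh(n+d)$-time preprocessing. For an integer $0\le\ell\le2\log n+\Oh(1)$, an \emph{$\ell$-estimate} of an integer $c\ge 0$ is an integer $z$ with
\[\min(c,2^\ell)\le z\le(1+\eta)c.\]
We write $f(i,j)$ as a sum of two terms and compute an $\ell$-estimate of each in $(\ell+1)^{\Oh(1)}$ time.

\subsection{Reduction to Two Range Problems}
Chen et al.~\cite{BASS} count occurrences by treating the class of the query fragment separately. We do the same, and show that the patterns from all other classes form a union over a range of one fixed sequence.

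\begin{lemma}\label{lem:reduce}
In $\Oh(n+d)$ time one can compute fragments $X_1,\ldots,X_m$, where $m=\Oh(n)$ and each $X_q$ is right- or left-maximal, and a family $\mathcal I$ of $d$ subintervals of $[1,m]$, with the following property. Given $i\le j$, one can find in $\Oh(1)$ time an interval $[\alpha,\beta]$ such that
\[f(i,j)=|\{I\in\mathcal I:I\subseteq[\alpha,\beta]\}|+|\Pat(X_\alpha)\cup\dots\cup\Pat(X_\beta)|.\]
\end{lemma}
\begin{proof}
Consider the class of $Z$, as in Lemma~\ref{lem:classes}. For a row $y$, let $a_y$ be the largest column $x$ with $b_x\le y$. Merge the increasing lists of columns and of rows so that column $x$ precedes row $y$ exactly when $b_x\le y$.

Label column $x$ with $Z[x\dd b_x-1]$ and row $y$ with $Z[a_y+1\dd y]$. No label belongs to the class, and hence no factor of a label does. A non-empty label of column $x$ occurs more often than $Z[x\dd b_x]$. Some but not all of its occurrences are thus followed by $Z[b_x]$, so it is right-maximal. Symmetrically, row labels are left-maximal.

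The sequence $X_1,\ldots,X_m$ is the concatenation of the label lists of all classes. A member $U=Z[x\dd y]$ of a class is assigned the interval from column $x$ to row $y$. The family $\mathcal I$ consists of the intervals of the patterns.

A pattern $Z[x'\dd y']$ of the same class occurs only once in $Z$. It therefore occurs in $U$ if and only if $x\le x'$ and $y'\le y$, that is, if and only if its interval is contained in that of $U$. Intervals from other classes are disjoint from that of $U$. The first term thus counts the patterns of $\Pat(U)$ that belong to the class of $Z$.

The interval of $U$ consists of the columns $x,\ldots,a_y$ and the rows $b_x,\ldots,y$. Their labels lie within $U$ and contain no member of the class. Conversely, let $Z[x'\dd y']$ lie within $U$ and outside the class. If $x'\le a_y$, then $y'<b_{x'}$, so it lies within the label of column $x'$. Otherwise it lies within the label of row $y$. The second term thus counts the remaining patterns of $\Pat(U)$.
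\end{proof}

\subsection{Counting Intervals}
For the first term we use the familiar technique of repeatedly merging and rounding summaries.

\begin{lemma}\label{lem:intervals}
After $\Oh(n+d)$-time preprocessing, an $\ell$-estimate of $|\{I\in\mathcal I:I\subseteq[\alpha,\beta]\}|$ can be computed in $\Oh((\ell+1)^2)$ time.
\end{lemma}
\begin{proof}
Sort the intervals by their left endpoints, and let $Y$ be the array of their right endpoints, padded with $\infty$ to a length that is a power of two. We need to count the entries not exceeding $\beta$ in a suffix of $Y$, whose start is tabulated for each $\alpha$.

For each dyadic block of $Y$, we store a non-decreasing step function that bounds from above the number of entries not exceeding its argument. For a single entry it is exact. For a block of length $2^h$ with $h\ge1$, we add the functions of the two halves and round each value up to $1+\ceil{\log(4h^2/\eta)}$ significant bits. The accumulated error factor is at most $\prod_{h\ge1}(1+\eta/(4h^2))\le1+\eta$. The function has $\Oh(h^3)$ steps, so all blocks are processed in $\Oh(d+\sum_h dh^3/2^h)=\Oh(d)$ time.

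For each $\ell$ and each suffix of $Y$ that starts at a positive multiple of $4^\ell$, we also store its $2^\ell$ smallest entries (or all entries, if there are fewer) in sorted order. Range minimum queries and a heap produce such a list in $\Oh(2^\ell(\ell+1))$ time. The total is $\Oh(\sum_\ell d(\ell+1)/2^\ell)=\Oh(d)$.

Any suffix of $Y$ splits into $\Oh(\ell+1)$ dyadic blocks of length at most $4^\ell$ and at most one suffix with a stored list. We search for $\beta$ in each of these parts and add up the results.
\end{proof}

\subsection{Sketches with Constant-Time Union}
For the second term we use the maximum-register sketch for distinct counting~\cite{FM,DF}, with registers stored relative to a common base as in~\cite{KNW}. It is known that $\Oh(\log n)$ bits suffice for a constant relative error with high probability~\cite{Bla}. We additionally need constant-time unions, which a unary encoding provides.

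\begin{lemma}\label{lem:sketch}
Let $0<\zeta\le1$ and $c>0$ be constants, and let $\mathcal F$ be a fixed family of $n^{\Oh(1)}$ subsets of $\D$ that includes the singletons. There is a randomized scheme of $\Oh(1)$-word sketches for which all of the following hold with probability at least $1-n^{-c}$.
\begin{itemize}
\item Sketches of all singletons, and auxiliary tables, are computed in $\Oh(n+d)$ time.
\item If $S,S',S\cup S'\in\mathcal F$, sketches of $S$ and $S'$ yield a sketch of $S\cup S'$ in $\Oh(1)$ time.
\item A sketch of $S\in\mathcal F$ yields an estimate in $[|S|,(1+\zeta)|S|]$ in $\Oh(1)$ time.
\end{itemize}
\end{lemma}
\begin{proof}
Let $L=C\log n$ for a large integer constant $C$. For $P\in\D$ and $1\le r\le L$, draw independent integers $G_r(P)\ge0$ with $\Pr[G_r(P)\ge g]=2^{-g}$. A sketch of $S\ne\emptyset$ consists of an integer \emph{base} $b\ge0$ with $2^b\le|S|\le2^{b+2}$ and the string
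\[1^{x_1}0\,1^{x_2}0\cdots1^{x_L}0,\qquad\text{where } x_r=\max\Bigl(0,\ \max_{P\in S}G_r(P)-b\Bigr).\]
The empty set has a special sketch. For a singleton we take $b=0$, and the string is a uniformly random bit string cut after its $L$-th zero.

Fix $S\in\mathcal F$ and $b\ge0$ with $2^b\le|S|\le2^{b+3}$. The $x_r$ are independent and $\Pr[x_r\ge g]\le8\cdot2^{-g}$, so $\mathbb E[2^{x_r/2}]<32$. By Markov's inequality, $\Pr[\sum_rx_r\ge12L]\le2^{-L}$. Furthermore,
\[\Pr[x_r=0]=(1-2^{-b-1})^{|S|}\in[2^{-8},e^{-1/2}].\]
Let $\pi$ be the fraction of indices with $x_r=0$. By Hoeffding's inequality, $\ln\pi/\ln(1-2^{-b-1})$ is within a factor $1\pm\zeta/4$ of $|S|$, except with probability $2^{-\Omega(L)}$. Dividing by $1-\zeta/4$ and rounding down gives the estimate, which we tabulate for all $b$ and $\pi$. For large $C$, a union bound shows that, with probability at least $1-n^{-c}$, all these pairs $(S,b)$ have strings of length at most $13L$ and correct estimates. Assume that this holds.

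To form a union, let $b$ be the larger of the two bases, so that $2^b\le|S\cup S'|\le2^{b+3}$. A base is raised by $\Delta$ by deleting up to $\Delta$ ones from each group of ones. Once both bases equal $b$, we take coordinatewise maxima with two reading heads. If both heads read $0$, we output $0$ and advance both. Otherwise we output $1$ and advance the heads that read $1$. Finally, if the estimate of the result exceeds $2^{b+2}$, then $|S\cup S'|\ge2^{b+1}$ and we raise the base by one. If it does not, then $|S\cup S'|\le2^{b+2}$. In both cases the base is valid.

Raising the base, taking maxima, counting the indices with $x_r=0$ and cutting a string after $L$ zeros are all left-to-right scans of $\Oh(\log n)$ steps with $\Oh(\log\log n)$ bits of state. Tables of size $\Ot(\sqrt n)$ perform $\floor{\frac14\log n}$ steps of a scan at once, so each scan takes $\Oh(1)$ time.
\end{proof}

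\subsection{Estimating Unions over Ranges}
\begin{lemma}\label{lem:unions}
Let $c>0$ be a constant. After $\Oh(n+d)$-time preprocessing that succeeds with probability at least $1-n^{-c}$, an $\ell$-estimate of $|\Pat(X_\alpha)\cup\dots\cup\Pat(X_\beta)|$ can be computed in $\Oh((\ell+1)^2)$ time.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:sketch} with a rational $\zeta$ such that $(1+\zeta)^2\le1+\eta$.

\emph{Sketches of the labels.}
For a node $U$ of the suffix tree, let $\Pref(U)$ be the set of patterns that are prefixes of $U$. It arises from the set of the parent by adding, one at a time, the patterns with locus $U$. Also, $\Pat(U)=\Pref(U)\cup\Pat(U[2\dd|U|])$. Processing the nodes by increasing length, we sketch $\Pat(U)$ for all right-maximal $U$ with $\Oh(n+d)$ unions. Left-maximal factors are handled on the reversed text.

By the \emph{union} of a range of $[1,m]$ we mean the union of its sets $\Pat(X_q)$. The family $\mathcal F$ consists of the singletons, the sets formed above, and the unions of all ranges. It does not depend on the random choices. From now on we only combine adjacent ranges, so we never leave $\mathcal F$.

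\emph{Data structure.}
We sketch the unions of all dyadic blocks of $[1,m]$. Then we process each \emph{threshold} $\lambda=\frac12(1+\zeta)^q=\Oh(n^2)$, for $q=0,1,\ldots$, as follows. Cut $[1,m]$ into \emph{chunks} of length $\ceil\lambda$. Scan the chunks from left to right and accumulate their union. When adding a chunk makes the estimate exceed $\lambda$, declare this chunk a \emph{separator} and restart with the empty set.

The separators split the other chunks into possibly empty \emph{segments}. The union of a segment has size at most $\lambda$. The union of a segment and the following separator has size greater than $\lambda/(1+\zeta)$. For every segment, we sketch all its prefixes and suffixes that consist of whole chunks. We also store the list of separators and, for each chunk, the number of separators before it. This takes $\Oh(1+m/\lambda)$ time, which sums to $\Oh(n)$ over all thresholds.

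\emph{Query.}
Let $x$ be the size of the union of $[\alpha,\beta]$. For a threshold $\lambda$, we certify either $x\le\lambda$ or $x>\lambda/(1+\zeta)$, according to the number of separators that intersect $[\alpha,\beta]$.
\begin{itemize}
\item If there is none, the range lies inside a segment, so $x\le\lambda$.
\item If there are at least four, the range contains a segment and the following separator, so $x>\lambda/(1+\zeta)$.
\item Otherwise, split the parts of the range in its first and last chunk into $\Oh(\log(2+\lambda))$ dyadic blocks. Among the remaining chunks, each maximal group of non-separators is adjacent to a separator, so it is a prefix or a suffix of a segment. We combine the sketches of all these parts from left to right and compare the estimate with $\lambda$.
\end{itemize}
We try the thresholds in increasing order. We stop at the first $\lambda$ for which $x\le\lambda$ is certified or $\lambda\ge2^\ell$, and return $\floor\lambda\ge\min(x,2^\ell)$. If $\lambda=\frac12$, the returned value is zero. Otherwise the previous threshold certified $x>\lambda/(1+\zeta)^2$, so $\lambda<(1+\eta)x$. We try $\Oh(\ell+1)$ thresholds, each in $\Oh(\ell+1)$ time.
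\end{proof}

\begin{theorem}\label{thm:linear}
For any constants $\eps,c>0$, one can build in $\Oh(n+d)$ time a data structure of $\Oh(n)$ bits with $\Oh(1)$ query time such that, with probability at least $1-n^{-c}$, its answers to all $\CD$ queries are $(1+\eps)$-approximate.
\end{theorem}
\begin{proof}
A $t$-test accepts every empty fragment. For other fragments, take the least $\ell\ge0$ with $2^\ell>\theta_{t+1}$, so that $\ell=\Oh(t+1)$. Compute $\ell$-estimates of the two terms of Lemma~\ref{lem:reduce} by Lemmas~\ref{lem:intervals} and~\ref{lem:unions}. Their sum $z$ satisfies $\min(f(i,j),2^\ell)\le z\le(1+\eta)f(i,j)$. Accepting exactly when $z\le\theta_{t+1}$ is therefore a valid $t$-test, and it takes $\Oh((t+1)^2)$ time. Theorem~\ref{thm:const} now applies. If the time or space bound is exceeded, which can only happen when the sketches fail, we abort and output a trivial structure.
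\end{proof}

\begin{remark}
The distinct squares of $T$ can be listed in $\Oh(n)$ time~\cite{Squares}. Thus, for the dictionary of all squares studied in~\cite{CDP}, the whole preprocessing takes $\Oh(n)$ time.
\end{remark}

\section{Tight Space--Accuracy Tradeoff}\label{sec:tight}
Now let $\eps\in[n^{-2},1]$ be arbitrary, and let $k$ be the least power of four with $k\ge96/\eps$. Padding the text by a constant factor, we may assume $k\le n^2$. A \emph{level} is a power of four $\tau\in[k,n^2]$.

We keep the structure of Theorem~\ref{thm:const} for ratio $2$. If it answers $z$, we assign to the query the least level $\tau\ge\min(z,n^2)$. Then
\begin{equation}\label{eq:level}
f(i,j)\le\tau,\qquad\text{and}\qquad\tau=k\ \text{ or }\ \tau<8f(i,j).
\end{equation}
Let $E=\tau/k$. We will compute $f(i,j)$ with additive error at most $6(E-1)$, which is zero for $\tau=k$.

The queries of level $\tau$ will be covered by $h\times h$ boxes, where $h$ ranges over the powers of two in $[\sqrt\tau,n]$. We write $h=\rho\sqrt k$, so $\rho\ge1$ is a power of two and $E\le\rho^2$. There will be $\Oh(n/h)$ boxes of side $h$. For the total space to be $\Oh(n\sqrt k)$, we make the space per box grow sublinearly in $\rho$.

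All records described below are concatenated into one bit string with rank and select support. Select queries inside a record therefore take $\Oh(1)$ time.

\subsection{Rectangles of Small Mass}
Fix $\tau$ and $h$. A rectangle $Q\subseteq[1,n]^2$ is \emph{light} if its sides are at most $2h$ and $\mu(Q)\le3\tau$.

The \emph{inner corner} $(i_Q,j_Q)$ of a rectangle $Q$ is the cell in its largest column and smallest row. For $(i,j)\in Q$, let $w_Q(i,j)=w([i,i_Q)\times(j_Q,j])$. If $C\subseteq Q$ is a rectangle that contains $(i,j)$, then
\begin{align}
f(i,j)&=f(i,j_Q)+f(i_Q,j)-f(i_Q,j_Q)+w_Q(i,j),\label{eq:margin}\\
w_Q(i,j)&=w_Q(i,j_C)+w_Q(i_C,j)-w_Q(i_C,j_C)+w_C(i,j).\label{eq:split}
\end{align}

We define the \emph{pivot columns} of $Q$ greedily. The first one is $i_Q$. The pivot after $x$ is the largest column $x'<x$, if there is one, for which the part of $Q$ in columns $[x',x)$ has mass at least $E$. \emph{Pivot rows} are defined symmetrically, going up from $j_Q$. Each axis has at most $1+\mu(Q)/E$ pivots. To \emph{round} a cell $(i,j)$ in $Q$, we move it to the nearest pivot column $x\ge i$ and the nearest pivot row $y\le j$. This changes $w_Q$ by at most $2(E-1)$.

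\begin{lemma}\label{lem:light}
A light rectangle $Q$ has a record of $\Oh(k\rho^{2/3}\log2\rho)$ bits from which, for each $(i,j)\in Q$ with $f(i,j)\le\tau$, the value $f(i,j)$ can be computed in $\Oh(1)$ time with additive error at most $6(E-1)$.
\end{lemma}
\begin{proof}
We evaluate~\eqref{eq:margin}. The three values of $f$ on its right-hand side are at most $f(i,j)$, so we may cap them at $\tau$. We store the capped value $f(i_Q,j_Q)$ in $\Oh(\log h)$ bits. We also represent the two \emph{margins}
\[i\mapsto\floor{\min(f(i,j_Q),\tau)/E}\qquad\text{and}\qquad j\mapsto\floor{\min(f(i_Q,j),\tau)/E},\]
which are monotone with values in $[0,k]$. Each margin causes an error of at most $E-1$. It remains to compute $w_Q(i,j)$ with at most two roundings.

\emph{Case 1: $\rho\ge k^{3/2}$.}
Here $k^2\le h\le\rho^{4/3}$. Store $w_Q$ at all $\Oh(k^2)$ pairs of pivots. The margins, and the maps from columns and rows to the indices of their pivots, are step functions with $\Oh(k)$ steps. Cut the domain of each function into pieces of length $\ceil{\sqrt h}$. Store a single value for each constant piece and a pointer to a full array for each other piece. Altogether we store $\Oh(k^2+k\sqrt h)=\Oh(k\rho^{2/3})$ numbers of $\Oh(\log h)=\Oh(\log\rho)$ bits.

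\emph{Case 2: $\rho<k^{3/2}$.}
Here $h\le k\rho^{2/3}$. We write the increments of the margins in unary, using $\Oh(h+k)$ bits, and access them by select queries.

Let $g=\ceil{\rho^{4/3}}\le h$. Starting from the inner corner, cut $Q$ into $\Oh(h^2/g^2)$ \emph{tiles} of size $g\times g$, smaller at the far borders. Apply~\eqref{eq:split} with the tile $C$ that contains the query. The value $w_Q(i,j_C)$ is a prefix sum of a matrix with $\Oh(h^2/g)$ entries, each of which is the weight of $g$ consecutive cells in one column. The same holds for $w_Q(i_C,j_C)$, and symmetrically for $w_Q(i_C,j)$. The entries have absolute value at most $g$. Lemma~\ref{lem:matrix} thus gives these three terms exactly, using $\Oh((h^2/g)\log2g)$ bits.

It remains to represent $w_C$ for each tile $C$. Let $\nu=1+\mu(C)/E$ and $G=\ceil{\sqrt g}$. Each axis of $C$ has at most $\min(g,\nu)$ pivots. We round the query in $C$, using two arrays of length $g$ that hold pivot indices.

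Call every $G$-th pivot of $C$ \emph{major}, starting with the first. Each axis has at most $\min(G,1+\nu/G)$ major pivots. We store $w_C$ at the $\Oh(\nu G)$ pairs of pivots of which at least one is major. The major pivots cut $C$ into at most $G(1+\nu/G)=G+\nu$ \emph{subtiles}, whose inner corners are the pairs of major pivots. By~\eqref{eq:split}, we are left with evaluating $w_{C'}$, for a subtile $C'$, at a pair of pivots of $C$.

We round once more, now in $C'$. On each axis, at most $G$ pivots of $C$ meet $C'$. We keep only the pivots of $C'$ to which these are rounded, which leaves at most $\min(G,1+\mu(C')/E)$ per axis. We store the two rounding arrays, of length $G$, and the values of $w_{C'}$ at all pairs of kept pivots. These are $\Oh(G(1+\mu(C')/E))$ numbers.

Summing over the subtiles, $C$ is described by $\Oh(g+\nu\sqrt g)$ numbers, including local pointers and array dimensions. Each has $\Oh(\log2g)$ bits, because $\mu(C)\le2g^2$. We concatenate the descriptions of the tiles and mark their beginnings in a second bit string of the same length. Since $\mu(Q)/E\le3k$, the total is
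\[\Oh\bigl((h^2/g+k\sqrt g)\log2g\bigr)=\Oh(k\rho^{2/3}\log2\rho)\text{ bits}.\qedhere\]
\end{proof}

\subsection{Handling Periodicity}
A box $Q=[a,a+h)\times(b-h,b]\subseteq[1,n]^2$ is \emph{good} for level $\tau$ if
\begin{itemize}
\item $h=\sqrt\tau$, or
\item $f(a,b)\le\tau$ and the fragment $X=T[a+h-1\dd b-h+1]$ has length at least $2h$.
\end{itemize}
A good box need not be light, since a single pattern may have many cells in it. We show that all such repetitions come from one run.

\begin{lemma}\label{lem:good}
The conclusion of Lemma~\ref{lem:light} holds for every good box.
\end{lemma}
\begin{proof}
If $h=\sqrt\tau$, the box is light by Lemma~\ref{lem:cells}(b). Consider the second case. Only the at most $\tau$ patterns that occur in $T[a\dd b]$ have cells in $[a,\infty)\times(-\infty,b]$. By Lemma~\ref{lem:cells}(c), a rectangle inside this quadrant has mass at most $3\tau$ if no pattern has two positive cells in it.

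Suppose that a pattern has two positive cells in $Q$, at distance $q$ in the column coordinate, so $0<q<h$. The union $U$ of these two occurrences has period $q$ and contains $X$. Hence $p=\per(X)\le q$, and $p$ divides $q$ by the periodicity lemma. The string $U$ has period $q$, and one of its factors of length $q$ is a power of a string of length $p$. Thus $U$ has period $p$, and both occurrences lie in $\run(X)$.

In particular, $Q$ is light if $\per(X)\ge h$. Otherwise $X$ is periodic. Let $p=\per(X)$ and let $T[a'\dd b']$ be the intersection of $\run(X)$ with $T[a\dd b]$. By the above, the cells $(i,j)\in Q$ with $i<a'$ or $j>b'$ form at most two light rectangles.

For any other cell of $Q$, let $x$ be the multiple of $p$ with $a'\le i-x<a'+p$. Then $0\le x<h$ and $T[i\dd j]=T[i-x\dd j-x]$. We may therefore query the cell $(i-x,j-x)$ instead. It belongs to
\[Q'=[a',\min(a'+p,a+h))\times(b-2h,b'].\]
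Each cell of $Q'$ is a fragment of $T[a'\dd b']$ of length at least $|X|-h>p$. Fragments in different columns begin with different rotations of a primitive string, and fragments in the same column have different lengths. No pattern has two positive cells in $Q'$, so $Q'$ is light.

The record of $Q$ consists of at most three records from Lemma~\ref{lem:light} and the $\Oh(\log h)$-bit numbers $p$, $a'-a$ and $b-b'$.
\end{proof}

\subsection{Covering the Queries}
\begin{lemma}\label{lem:cover}
Fix a level $\tau$. For each power of two $h\in[\sqrt\tau,n]$ there is a list of $\Oh(n/h)$ boxes of side $h$ with the following property. Given $1\le i\le j\le n$ with $f(i,j)\le\tau$, a data structure of $\Oh(n/\sqrt\tau+\log n)$ bits finds in $\Oh(1)$ time a listed good box that contains $(i,j)$, together with its position in its list.
\end{lemma}
\begin{proof}
Let $s=\sqrt\tau$, and let $J$ be the profile of the staircase $\{(x,y):x\ge1,\ y\le n,\ f(x,y)\le\tau\}$. The sequence $\floor{J(rs)/s}$, for $0\le r\le2n/s$, has increments in $\{0,1\}$. We store them with rank support. This lets us evaluate $\tilde J(u)=s\floor{J(s\floor{u/s})/s}$, which satisfies $J(u)-2s<\tilde J(u)\le J(u)$.

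Given a query, let $u=i+j$ and $z=\min(\tilde J(u)-j,(j-i)/4)$. Let $h$ be the largest power of two not exceeding $\max(s,z)$. We return the box $(Ih,(I+1)h]\times(Yh,(Y+1)h]$, with integers $I$ and $Y$, that contains $(i,j)$.

This box is good if $h=s$. Otherwise $h\le z$. Then $j+h\le J(u)$, so $f(i-h,j+h)\le\tau$, and hence $f\le\tau$ on the whole box. Moreover, the fragment at its inner corner has length at least $j-i-2h\ge2h$. So the box is good in this case too.

We always have $z<2h$ and $j\le J(u)<\tilde J(u)+2h$. Therefore $0\le j-i<8h$ or $|\tilde J(u)-j|<2h$. Let $V=I+Y$, so that $|u-Vh|\le2h$. In the first case, the offset $Y-\floor{V/2}$ is bounded by an absolute constant. In the second case, so is the offset $Y-\floor{\tilde J(Vh)/h}$. The box is determined by $V$, the case and the offset. We index the list for side $h$ by these $\Oh(n/h)$ triples.
\end{proof}

\begin{theorem}\label{thm:upper}
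For every $\eps\in[n^{-2},1]$, there is a data structure of $\Oh(n/\sqrt\eps)$ bits that answers $\CD$ queries $(1+\eps)$-approximately in $\Oh(1)$ time. It can be built deterministically in $\Ot(n/\sqrt\eps+d)$ time. The hidden constants do not depend on $\eps$.
\end{theorem}
\begin{proof}
For each level, we store the structure of Lemma~\ref{lem:cover}. For each listed box we reserve a slot whose length depends only on $k$ and $h$. If the box is good, the slot holds its record from Lemma~\ref{lem:good}. The start of each list and its numerical parameters take $\Oh(\log^2n)$ words in total.

\emph{Query.}
We find the level, then the box, and read from its record a value within $6(E-1)$ of $f(i,j)$. Adding $6(E-1)$ gives an integer in $[f(i,j),f(i,j)+12(E-1)]$. It is exact if $\tau=k$. Otherwise~\eqref{eq:level} gives $12E<96f(i,j)/k\le\eps f(i,j)$.

\emph{Space.}
A side $h=\rho\sqrt k$ is used only by the $\Oh(\log2\rho)$ levels with $k\le\tau\le h^2$. Hence the number of bits in all slots is
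\[\sum_{\rho=1,2,4,\ldots}\Oh\Bigl(\log2\rho\cdot\frac n{\rho\sqrt k}\cdot k\rho^{2/3}\log2\rho\Bigr)=\Oh\Bigl(n\sqrt k\sum_{\rho=1,2,4,\ldots}\frac{\log^22\rho}{\rho^{1/3}}\Bigr)=\Oh(n\sqrt k).\]
The remaining components take $\Oh(n)$ bits.

\emph{Construction.}
By~\eqref{eq:mixed}, the weight of a rectangle follows from four values of $f$. The number of its positive cells follows in the same way from four values of $\Cnt$, and the two together give its mass. With Lemma~\ref{lem:exact}, each of these takes $\Ot(1)$ time. Each pivot and each value of $J$ is found by a binary search, and periods and runs are given by Lemma~\ref{lem:run}. We compute $\Oh(n\sqrt k)$ pivots and stored numbers, each in $\Ot(1)$ time.
\end{proof}

For $\eps=1/(d+1)$ the error is below one. This yields the following improvement of the tradeoff of~\cite{CDP} at $m=1$, where that tradeoff needs $\Ot(\min(nd,n^2))$ space.

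\begin{corollary}\label{cor:exact}
For $d\ge1$, $\CD$ queries can be answered exactly in $\Oh(1)$ time with a data structure of $\Oh(n\sqrt d)$ bits that can be built in $\Ot(n\sqrt d)$ time.
\end{corollary}

\subsection{Lower Bound}
\begin{theorem}\label{thm:lower}
For every sufficiently large $n$, there is a binary text $T$ of length $n$ such that, for every $\eps\in[n^{-2},1]$, any data structure that answers all $\CD$ queries $(1+\eps)$-approximately needs $\Omega(n/\sqrt\eps)$ bits for some dictionary. This holds even with free access to $T$ and unbounded query time.
\end{theorem}
\begin{proof}
Let $T$ be a prefix of a binary de Bruijn sequence of order $\ell=\ceil{\log n}$. Every factor of length at least $\ell$ then occurs only once. Let $b=\ceil{1/(4\sqrt\eps)}\le n/4+1$, and call the fragments with lengths in $[\ell,\ell+b)$ \emph{candidates}. There are at least $bn/2$ of them. We show that the approximate answers determine any dictionary that consists of candidates.

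If $b=1$, a candidate is a pattern if and only if the answer for it is non-zero. If $b\ge2$, then $b<1/(2\sqrt\eps)$. A fragment shorter than $\ell+b$ contains at most $b^2<1/\eps$ candidates, so the answer for it is exact. There are no negative cells. By~\eqref{eq:mixed}, a candidate $T[i\dd j]$ is therefore a pattern if and only if
\[f(i,j)-f(i+1,j)-f(i,j-1)+f(i+1,j-1)=1.\]
Thus at least $2^{bn/2}$ dictionaries require pairwise distinct representations.
\end{proof}

\begin{remark}
The proof uses dictionaries with up to $\Theta(n/\sqrt\eps)$ patterns, and we do not claim that the bound is tight for each fixed $d$. For constant $\eps$, however, $\Omega(n)$ bits are needed already for $d=1$ if the text is not available: with $\D=\{\texttt{1}\}$, the queries $\CD(i,i)$ recover a binary text.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{BKPR} D.~Belazzougui, D.~Kosolobov, S.~J. Puglisi, R.~Raman. Weighted ancestors in suffix trees revisited. CPM 2021. arXiv:2103.00462.
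\bibitem{BF} M.~A. Bender, M.~Farach-Colton. The LCA problem revisited. LATIN 2000.
\bibitem{Bla} J.~B{\l}asiok. Optimal streaming and tracking distinct elements with high probability. SODA 2018.
\bibitem{Blumer} A.~Blumer, J.~Blumer, D.~Haussler, R.~McConnell, A.~Ehrenfeucht. Complete inverted files for efficient text retrieval and analysis. \emph{J. ACM} 34(3), 1987.
\bibitem{CW} T.~M. Chan, B.~T. Wilkinson. Adaptive and approximate orthogonal range counting. SODA 2013.
\bibitem{CDP} P.~Charalampopoulos, T.~Kociumaka, M.~Mohamed, J.~Radoszewski, W.~Rytter, J.~Straszy\'nski, T.~Wale\'n, W.~Zuba. Counting distinct patterns in internal dictionary matching. CPM 2020. Numbering as in arXiv:2005.05681.
\bibitem{IDM} P.~Charalampopoulos, T.~Kociumaka, M.~Mohamed, J.~Radoszewski, W.~Rytter, T.~Wale\'n. Internal dictionary matching. ISAAC 2019. arXiv:1909.11577.
\bibitem{BASS} J.~Chen, J.~Dai, Q.~Mang, Q.~Shi, T.~Xu. Nearly optimal internal dictionary matching. ESA 2026. arXiv:2312.11873.
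\bibitem{Clark} D.~Clark. \emph{Compact Pat Trees}. PhD thesis, University of Waterloo, 1996.
\bibitem{Squares} M.~Crochemore, C.~S. Iliopoulos, M.~Kubica, J.~Radoszewski, W.~Rytter, T.~Wale\'n. Extracting powers and periods in a word from its runs structure. \emph{Theor. Comput. Sci.} 521, 2014.
\bibitem{DF} M.~Durand, P.~Flajolet. Loglog counting of large cardinalities. ESA 2003.
\bibitem{EMN} H.~El-Zein, J.~I. Munro, Y.~Nekrich. Succinct color searching in one dimension. ISAAC 2017.
\bibitem{Farach} M.~Farach. Optimal suffix tree construction with large alphabets. FOCS 1997.
\bibitem{FGN} A.~Farzan, T.~Gagie, G.~Navarro. Entropy-bounded representation of point grids. \emph{Comput. Geom.} 47(1), 2014.
\bibitem{FW} N.~J. Fine, H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.} 16(1), 1965.
\bibitem{FM} P.~Flajolet, G.~N. Martin. Probabilistic counting algorithms for data base applications. \emph{J. Comput. Syst. Sci.} 31(2), 1985.
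\bibitem{GJS} P.~Gupta, R.~Janardan, M.~Smid. Further results on generalized intersection searching problems: counting, reporting, and dynamization. \emph{J. Algorithms} 19(2), 1995.
\bibitem{KNW} D.~M. Kane, J.~Nelson, D.~P. Woodruff. An optimal algorithm for the distinct elements problem. PODS 2010.
\bibitem{IPM} T.~Kociumaka, J.~Radoszewski, W.~Rytter, T.~Wale\'n. Internal pattern matching queries in a text and applications. SODA 2015; \emph{SIAM J. Comput.}, 2024. arXiv:1311.6235.
\bibitem{Nek} Y.~Nekrich. Data structures for approximate range counting. arXiv:0906.2738, 2009.
\bibitem{Pat} M.~P\u{a}tra\c{s}cu. Lower bounds for 2-dimensional range counting. STOC 2007.
\bibitem{PT} M.~P\u{a}tra\c{s}cu, M.~Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. FOCS 2014.
\end{thebibliography}
\end{document}
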